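# Local unitary stabilizers and equivalence of symmetric hypergraph states

Claude

*Autonomous unpublished manuscript*

## Abstract

Symmetric hypergraph states with a local Pauli symmetry have been classified, but it has remained open whether any of them, apart from the 3-complete state of four qubits, has a discrete symmetry of another kind. We settle this question for every number of qubits and prove a stronger statement. If a symmetric hypergraph state has a hyperedge of cardinality at least 3, then every local unitary operator that carries it to a hypergraph state, symmetric or not, is a local Pauli operator. The only exceptions are the 3-complete state of four qubits and its image under $Z^{\otimes4}$. We obtain all local unitary stabilizer groups of these states, and show that the $n$-qubit symmetric hypergraph states fall into exactly $2^{n-2}+2^{\lfloor n/2\rfloor-1}$ local unitary classes.

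## 1 Introduction

Local unitary (LU) operations leave entanglement unchanged, so two basic questions about a family of multiqubit states are which members are LU equivalent and which LU operators fix a given member. Explicit answers are rare. Hypergraph states [1, 2] are a promising family, because local Pauli operators act on them by simple combinatorial rules. If Pauli operators account for all LU equivalences, both questions become combinatorial.

Gühne et al. [3] proved that LU equivalence reduces to Pauli equivalence for a generic class of hypergraph states, which excludes states with maximally mixed one-qubit marginals. Gachechiladze, Tsimakuridze and Gühne [4] showed that the reduction fails in general. For symmetric (permutationally invariant) hypergraph states, Lyons, Upchurch, Walck and Yetter [5] found two non-Pauli symmetries of the four-qubit state $|K_4^3\rangle$. Lyons et al. [6] then classified the local Pauli stabilizers. They asked for all LU stabilizers, and in particular whether $|K_4^3\rangle$ is the only example of its kind, as their numerical searches suggested. Their classification has been applied to entanglement measures and Bell inequalities [7] and is surveyed in [8]. We know of no later work that answers their question.

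In this paper we answer it for all $n$. We determine every LU operator that takes a symmetric hypergraph state with a hyperedge of cardinality at least 3 to any hypergraph state. Two-qubit correlations reduce the problem to one real rotation whose double angle has a rational tangent. The rest is arithmetic: congruences and a size estimate leave eight angles, and a polynomial identity over a finite field eliminates these when $n>4$.

Section 2 fixes notation and Section 3 states the main results. Sections 4 and 5 give applications to entanglement classes and to invertible local operators. Section 6 concludes. All proofs are in the appendix.

## 2 Preliminaries

### Hypergraph states and local operators

Throughout, $n\ge3$. Up to an overall sign, the $n$-qubit hypergraph states are exactly the states whose computational basis amplitudes all equal $\pm2^{-n/2}$ [1, 2]. We write $\sim$ for equality up to a phase. A *local Pauli operator* is a phase times a tensor product of matrices $I,X,Y,Z$. Such operators permute the hypergraph states up to phase. The *LU stabilizer* of a state is the group of operators $U_1\otimes\cdots\otimes U_n$, with each $U_j$ unitary, that fix it.

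### Weight sign vectors

For a *sign vector* $f=(f_0,\dots,f_n)\in\{\pm1\}^{n+1}$, put
$$|f\rangle=2^{-n/2}\sum_{J\in\{0,1\}^n}f_{\mathrm{wt}(J)}|J\rangle .$$
As in [6], $K_n^{m_1,\dots,m_k}$ is the hypergraph containing all hyperedges of cardinalities $m_1<\dots<m_k$ and no others. Its state is $|f\rangle$, where
$$f_w=(-1)^{\binom w{m_1}+\dots+\binom w{m_k}}. \tag{1}$$
Every sign vector with $f_0=1$ arises in this way exactly once. The *degree* of $\pm f$ is $m_k$, or $0$ if there are no hyperedges. Taking second differences in (1) shows that $f_wf_{w+2}$ is constant exactly when the degree is at most 2, and that it alternates when the degree is 3.

There are four states of degree at most 2: the product states $|\pm\rangle^{\otimes n}$, and the states $|K_n^2\rangle,|K_n^{1,2}\rangle$, which are LU equivalent to the GHZ state. Their continuous stabilizers are well known.

The vector $h_w=f_wf_{w+1}$, $0\le w<n$, determines $f$ up to sign. The operator $Z^{\otimes n}$ negates $h$, and $X^{\otimes n}$ reverses it.

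### Rotations and correlations

A one-qubit unitary $U$ defines a rotation $O$ by $U(u\cdot\sigma)U^\dagger=(Ou)\cdot\sigma$, where $\sigma=(X,Y,Z)$. It is a phase times one of $I,X,Y,Z$ exactly when $O$ preserves both the $\hat y$-axis and the $\hat z$-axis. The matrix
$$R_\phi=\begin{bmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{bmatrix}$$
gives the rotation by $2\phi$ about $\hat y$.

The *correlation matrix* of $|f\rangle$ is the $3\times3$ matrix $T$ with entries $\langle f|\sigma_\mu\otimes\sigma_\nu|f\rangle$, taken on any two qubits. Applying $U^{\otimes n}$ replaces $T$ by $OTO^{-1}$.

### The exceptional states

We call $|K_4^3\rangle$ and $|K_4^{1,3}\rangle$ *exceptional*. Their sign vectors are $(1,\epsilon,1,-\epsilon,1)$, with $\epsilon=1$ and $\epsilon=-1$ respectively. Put $\theta=\frac12\arctan2$ and $V=ZR_{\epsilon\theta}$. Then $V^{\otimes4}$ is a non-Pauli operator that fixes the state. This symmetry is from [5], and we verify it in the appendix.

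## 3 Local unitary stabilizers: statements of results

We start with the two-qubit correlations.

**Lemma 1** *The correlation matrix of $|f\rangle$ is*
$$T=\begin{bmatrix}a&0&b\\0&1-a&0\\b&0&0\end{bmatrix},$$
*where*
$$a=\frac1{2^{n-1}}\sum_{w}\binom{n-2}w(1+f_wf_{w+2}),\qquad b=\frac1{2^{n-1}}\sum_{w}\binom{n-2}w(h_w-h_{w+1}).$$
*The following are equivalent: $f$ has degree at least 3; $0<a<1$; $1$ is not an eigenvalue of $T$. If these hold and $b\ne0$, then $T$ has three distinct eigenvalues.*

The next lemma uses the swap argument of [6, Theorem 1]. See also [9].

**Lemma 2** *If $f$ has degree at least 3 and $(U_1\otimes\dots\otimes U_n)|f\rangle$ is symmetric, then the unitaries $U_j$ agree up to phases.*

Most of our work goes into the following statement about real rotations.

**Proposition 1** *Let $f,g$ be sign vectors of degree at least 3 with $R_\phi^{\otimes n}|f\rangle=|g\rangle$ and $\sin2\phi\ne0$. Then $n=4$ and $|f\rangle$ is exceptional, up to sign.*

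Here is the main result.

**Theorem 1** *Let $|f\rangle$ be a symmetric hypergraph state of degree at least 3, and let $W=U_1\otimes\dots\otimes U_n$ be a local unitary operator.*

*(a) If $|f\rangle$ is not exceptional, then $W|f\rangle$ is a hypergraph state up to phase if and only if $W$ is a local Pauli operator.*

*(b) If $|f\rangle$ is exceptional, then $W|f\rangle$ is a hypergraph state up to phase if and only if $W=P$ or $W=PV^{\otimes4}$ for a local Pauli operator $P$.*

Taking the target state to be $|f\rangle$ itself answers the question in [6].

**Theorem 2** *Let $|f\rangle$ be a symmetric hypergraph state of degree at least 3. If it is exceptional, its LU stabilizer is $\{I,\ Y^{\otimes4},\ V^{\otimes4},\ (YV)^{\otimes4}\}$. Otherwise its LU stabilizer is*

*(i) of order 2, generated by $X^{\otimes n}$ or by $-X^{\otimes n}$, if $h_{n-1-w}=h_w$ for all $w$;*

*(ii) of order 2, generated by $Y^{\otimes n}$, if $h_{n-1-w}=-h_w$ for all $w$;*

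*(iii) trivial in all other cases.*

### Some consequences and comments

Conditions (i) and (ii) restate the palindrome conditions of [6]. What is new is that there are no further symmetries. Counting the vectors $h$ shows that exactly $2^{\lfloor n/2\rfloor+1}$ of the $2^n$ symmetric hypergraph states, including the four of low degree, have a nontrivial LU stabilizer.

When every $U_j$ is the Hadamard matrix, Theorem 1 gives Savický's theorem [10] that symmetric bent functions have degree at most 2.

## 4 Application: entanglement classes

**Theorem 3** *A symmetric hypergraph state of degree at least 3 is LU equivalent to a hypergraph state if and only if the two are related by a local Pauli operator. Two symmetric hypergraph states, of any degrees, are LU equivalent if and only if their vectors $h$ are related by negation, reversal, both or neither. The number of LU classes of symmetric hypergraph states on $n\ge3$ qubits is*
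$$2^{n-2}+2^{\lfloor n/2\rfloor-1}.$$

Thus the failure of Pauli equivalence found in [4] never involves a symmetric state of degree at least 3.

## 5 Application: invertible local operators

For states with maximally mixed one-qubit marginals, the convexity argument of Kempf and Ness [11] extends Theorems 1 and 2 to invertible local operators. This covers every $Y^{\otimes n}$-stable state, since $X$ and $Z$ anticommute with $Y$, and a real state has $\langle Y\rangle=0$ on each qubit.

**Proposition 2** *Let $|f\rangle$ be a symmetric hypergraph state of degree at least 3, and let $|H\rangle$ be a hypergraph state, possibly $|f\rangle$. Suppose both have maximally mixed one-qubit marginals. If the $A_j$ are invertible and $(A_1\otimes\dots\otimes A_n)|f\rangle$ is proportional to $|H\rangle$, then $A_1\otimes\dots\otimes A_n$ is a scalar multiple of one of the operators in Theorem 1.*

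## 6 Conclusion and Outlook

The LU symmetries and LU equivalences of symmetric hypergraph states are now known for every $n$. The proof also locates the source of the exception. The four-qubit sign vector, multiplied by powers of $\sqrt{-1}$, is a quadratic polynomial modulo 5, and the corresponding coincidence cannot occur for larger $n$.

We have not treated invertible local operators for states whose marginals are not maximally mixed. It would also be interesting to know how much of Theorem 1 survives when the hypergraph is invariant only under a highly transitive permutation group.

## A Proofs

**Conventions.** For a prime $\ell$, we let $v_\ell$ be a fixed extension of the $\ell$-adic valuation to the algebraic numbers, with $v_\ell(\ell)=1$. We write $\Delta$ for the forward difference operator on sequences.

To a sign vector $f$ we attach the linear functional $\Lambda_f$ on binary forms of degree $n$ given by $\Lambda_f(x^{n-w}y^w)=f_w$. Expanding the tensor power shows that $R_\phi^{\otimes n}|f\rangle=|g\rangle$ is equivalent to
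$$\Lambda_g(F(x,y))=\Lambda_f\big(F(x\cos\phi-y\sin\phi,\ x\sin\phi+y\cos\phi)\big)\quad\text{for all }F. \tag{2}$$
Define the Gaussian integers
$$c_k(f)=\Lambda_f\big((x+iy)^{n-k}(x-iy)^k\big),\qquad 0\le k\le n.$$
Up to a factor $2^n$, these are the amplitudes of $|f\rangle$ in the $Y$ eigenbasis. Hence
$$c_{n-k}=\overline{c_k},\qquad \sum_k\binom nk|c_k|^2=4^n, \tag{3}$$
and (2) is equivalent to
$$c_k(g)=e^{i(n-2k)\phi}c_k(f)\quad\text{for all }k. \tag{4}$$

For an exceptional state we have $c_0=-4(1-2\epsilon i)$, $c_1=0$ and $c_2=4$. Since $e^{4i\epsilon\theta}=(1+2\epsilon i)/(1-2\epsilon i)$, the operator $R_{\epsilon\theta}^{\otimes4}$ replaces $\epsilon$ by $-\epsilon$, as does $Z^{\otimes 4}$. So $V^{\otimes4}$ fixes the state.

**Proof of Lemma 1**

Fix a string of weight $w$ on the last $n-2$ qubits. The first two qubits then have amplitudes $2^{-n/2}(f_w,f_{w+1},f_{w+1},f_{w+2})$. Summing over these strings gives the stated entries. The entries with exactly one $Y$ vanish because the state is real.

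The degree is at least 3 exactly when $f_wf_{w+2}$ takes both signs, that is, when $0<a<1$. We have $|b|\le1-a$, because $h_w-h_{w+1}=0$ whenever $f_wf_{w+2}=1$. If $a=0$ or $a=1$, then 1 is an eigenvalue.

Suppose $0<a<1$. The $\hat x\hat z$-block has characteristic polynomial $\lambda^2-a\lambda-b^2$. It has a root $\le0$, and its value at 1 is at least $(1-a)-(1-a)^2>0$. So all eigenvalues of $T$ are less than 1.

Finally let $b\ne0$. The eigenvalues of the block have opposite signs. If one of them equals $1-a$, then $b^2=(1-a)(1-2a)$, so $a\ne\frac12$. Since $a$ is a dyadic rational in $(0,1)$, we have $v_2(a)=-e$ with $e\ge2$. Then $v_2(b^2)=1-2e$ is odd, which is impossible for rational $b$. ∎

**Proof of Lemma 2**

Exchanging $U_1$ and $U_2$ does not change the image of $|f\rangle$. So $A=U_2^{-1}U_1$ has the same effect on $|f\rangle$ whether it acts on qubit 1 or on qubit 2. If $A$ is not scalar, then $A=\alpha I+\alpha'\,u\cdot\sigma$ with $\alpha'\ne0$ and $u$ a real unit vector. It follows that $u\cdot Tu=1$. But the previous proof shows that all eigenvalues of $T$ are less than 1. The same argument applies to every pair of qubits. ∎

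The proof of Proposition 1 needs two arithmetic lemmas.

**Lemma 3 (for Proposition 1)** *Let $f$ have degree $d\ge4$, and let $\xi,\eta$ be algebraic numbers with $v_2(\xi)\ge\frac12$ and $v_2(\eta)\le-\frac12$. Put*
$$B_j=\eta^j\Lambda_f\big(x^{n-j}(y-x+\xi x)^j\big),\qquad 0\le j\le n.$$
*Then the minimum of $v_2(B_j)$ is attained only at indices $j>n/2$.*

**Proof.** We may assume $f_0=1$. Extend $f$ to all $w\ge0$ by (1), and put $\alpha_j=\Delta^jf(0)$. Let $N\ge4$ be the power of 2 with $N\le d<2N$, and put $\omega(j)=1+(j-d)/N$. We claim that
$$v_2(\alpha_j)\ge\omega(j)\ \text{ for all }j\ge0,\quad\text{with equality for }j=d,\ d+N,\ d+2N,\dots \tag{5}$$

Write $f_w=1-2e_w$. Then $e_w\equiv\sum_r\binom w{m_r}\pmod 2$. So for $j\ge1$ we have $v_2(\alpha_j)=1$ if $j$ is a hyperedge cardinality, and $v_2(\alpha_j)\ge2$ otherwise. Also $\omega(0)\le0$. This proves (5) for $j<2N$.

By Lucas' theorem, $f$ has period $2N$. Hence $((1+\Delta)^{2N}-1)f=0$, which gives
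$$\alpha_j=-\sum_{l=1}^{2N-1}\binom{2N}l\alpha_{j-l}\qquad(j\ge2N).$$
The binomial coefficient has valuation 1 for $l=N$ and at least 2 otherwise. By induction, the terms with $l\ne N$ have valuation at least $\omega(j)+2-l/N>\omega(j)$. The term $l=N$ has valuation $1+v_2(\alpha_{j-N})$. This proves (5).

Now $B_j=\eta^j\sum_l\binom jl\xi^{j-l}\alpha_l$. Since $\frac12>\frac1N$, each summand with $l<j$ has valuation greater than $\omega(j)$. Therefore
$$v_2(B_j)\ge\omega(j)+j\,v_2(\eta),$$
with equality for $j=d,d+N,\dots$. The right side decreases strictly with $j$. Let $j^*$ be the largest of these equality indices that is at most $n$. Then $j^*>n-N$ and $j^*\ge N$, so $j^*>n/2$. Every $j\le n/2$ thus has $v_2(B_j)>v_2(B_{j^*})$. ∎

**Lemma 4 (for Proposition 1)** *Let $p\in\{5,13,29,53,173,229\}$ and $1\le\nu<p$. Suppose that $Q\in\mathbb F_p[w]$ has degree at most $\nu/2$ and that $Q(w)^2=(-1)^w$ for $w=0,1,\dots,\nu$. Then $p=5$, $\nu=4$ and $Q(4)=Q(0)$.*

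**Proof.** Let $\chi$ be the Legendre symbol. Each of these primes is $5$ mod $8$, so $\chi(-1)=1$, $\chi(2)=-1$, and both square roots of $-1$ are nonresidues. Thus $\chi(Q(w))=(-1)^w$ for $0\le w\le\nu$.

Interpolation gives the polynomial identity
$$Q(w)^2=\sum_{j=0}^\nu(-2)^j\binom wj. \tag{6}$$
Hence $\nu$ is even, $Q$ has degree $\nu/2$, and its leading coefficient $\lambda$ satisfies $\lambda^2=2^\nu/\nu!$. Interpolation also gives $Q(\nu-w)^2=Q(w)^2$. Since $Q(\nu/2)\ne0$, we get $Q(\nu-w)=Q(w)$. Comparing leading coefficients shows that $4\mid\nu$.

If $\nu=4$, then $\Delta^4Q=0$ reads $Q(0)+3Q(2)=4Q(1)$. Squaring gives $10\pm6=-16$ in $\mathbb F_p$, so $p=5$.

It remains to exclude $\nu\ge8$. We derive three necessary conditions.

- **(C1)** There is no odd $w$ with $0<w<\nu$ and $\chi(w)=\chi(\nu-w)=\chi(\nu)$.
- **(C2)** In $\mathbb F_p$, $\nu!$ is a square but not a fourth power.
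- **(C3)** In $\mathbb F_p$, $2^{\nu+1}-1$ is a square.

Condition (C3) is (6) evaluated at $w=-1$.

For the other two, put $Q_\pm(w)=Q(w\pm1)$ and $\Pi=\prod_{k=1}^{\nu-1}(w-k)$. Comparing roots and leading coefficients gives
$$Q^2+Q_+^2=2\lambda^2w\,\Pi,\qquad Q^2+Q_-^2=2\lambda^2(w-\nu)\Pi .$$
Consequently
$$\nu Q^2=(w-\nu)Q_+^2-wQ_-^2,\qquad Q_+^2-Q_-^2=2\lambda^2\nu\,\Pi. \tag{7}$$
Let $\iota=Q(0)/Q(1)$, so that $\iota^2=-1$. Define
$$\Theta_\pm=-\nu Q\pm\iota\big((w-\nu)Q_+-wQ_-\big).$$
The first identity in (7) gives
$$\Theta_++\Theta_-=-2\nu Q,\qquad \Theta_+\Theta_-=w(w-\nu)(Q_+-Q_-)^2 .$$
By the second identity in (7), all roots of $\Theta_+\Theta_-$ lie in $\{0,\dots,\nu\}$, where $Q$ does not vanish. So $\Theta_+$ and $\Theta_-$ are coprime. Also $\Theta_+(0)=\Theta_+(\nu)=-2\nu Q(0)\ne0$. By unique factorization,
$$\Theta_+=\kappa S_+^2,\qquad \Theta_-=\kappa^{-1}w(w-\nu)S_-^2$$
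for polynomials $S_\pm$ and a constant $\kappa$. Evaluating at 0 gives $\chi(\kappa)=\chi(2\nu)$.

The leading coefficient of $\Theta_+$ is $-\nu\lambda$, so $\chi(\lambda)=\chi(2)=-1$. Thus $\nu!=(2^{\nu/2}/\lambda)^2$ is the square of a nonresidue. Since $\chi(-1)=1$, this proves (C2).

Suppose that $w$ violates (C1). Each of $\iota Q(w+1)$ and $\iota Q(w-1)$ equals $\pm Q(w)$, so
$$\Theta_+(w)/Q(w)\in\{-2\nu,\ 2(w-\nu),\ -2w,\ 0\}.$$
In the first three cases $\chi(\Theta_+(w))=-\chi(2\nu)$, contradicting $\Theta_+=\kappa S_+^2$. In the last case $\Theta_-(w)=-2\nu Q(w)$ has character $-\chi(2\nu)$, whereas $\kappa^{-1}w(w-\nu)$ has character $\chi(2\nu)$. This is again a contradiction, so (C1) holds.

Table 1 lists every multiple $\nu$ of 4 with $8\le\nu<p$. An entry $\nu{:}w$ gives a value $w$ that violates (C1). Each entry can be checked against the listed residues, using $\chi(p-x)=\chi(x)$.

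| $p$ | Quadratic residues below $p/2$ | Entries $\nu{:}w$ |
|---|---|---|
| 13 | 1, 3, 4 | 8:∗, 12:3 |
| 29 | 1, 4, 5, 6, 7, 9, 13 | 8:∗, 12:∗, 16:7, 20:7, 24:1, 28:5 |
| 53 | 1, 4, 6, 7, 9, 10, 11, 13, 15, 16, 17, 24, 25 | 8:3, 12:∗, 16:1, 20:∗, 24:7, 28:11, 32:5, 36:7, 40:11, 44:1, 48:3, 52:9 |
| 173 | 1, 4, 6, 9, 10, 13, 14, 15, 16, 21, 22, 23, 24, 25, 29, 31, 33, 34, 35, 36, 37, 38, 40, 41, 43, 47, 49, 51, 52, 54, 55, 56, 57, 60, 64, 67, 73, 77, 78, 81, 83, 84, 85 | 8:3, 12:5, 16:1, 20:3, 24:1, 28:11, 32:5, 36:1, 40:9, 44:5, 48:3, 52:1, 56:1, 60:9, 64:9, 68:3, 72:3, 76:5, 80:5, 84:1, 88:15, 92:9, 96:1, 100:15, 104:3, 108:3, 112:5, 116:21, 120:5, 124:15, 128:3, 132:13, 136:1, 140:1, 144:9, 148:9, 152:1, 156:3, 160:1, 164:1, 168:3, 172:9 |
| 229 | 1, 3, 4, 5, 9, 11, 12, 14, 15, 16, 17, 19, 20, 25, 26, 27, 33, 36, 37, 42, 43, 44, 45, 46, 48, 49, 51, 53, 55, 56, 57, 58, 60, 61, 62, 64, 68, 70, 71, 75, 76, 78, 80, 81, 82, 83, 85, 91, 94, 95, 97, 99, 100, 103, 104, 108, 111 | 8:∗, 12:1, 16:1, 20:1, 24:∗, 28:7, 32:∗, 36:3, 40:∗, 44:1, 48:3, 52:13, 56:1, 60:3, 64:3, 68:11, 72:7, 76:1, 80:5, 84:7, 88:21, 92:13, 96:7, 100:1, 104:1, 108:5, 112:7, 116:7, 120:7, 124:7, 128:13, 132:3, 136:13, 140:7, 144:9, 148:1, 152:7, 156:13, 160:21, 164:7, 168:1, 172:1, 176:3, 180:9, 184:1, 188:13, 192:5, 196:3, 200:21, 204:1, 208:7, 212:3, 216:21, 220:3, 224:9, 228:3 |

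Table 1: Violations of (C1). The nine starred cases are treated below.

Eight of the starred cases violate (C2):

- mod 13: $8!\equiv7$;
- mod 29: $8!\equiv10$ and $12!\equiv16$;
- mod 53: $12!\equiv2$ and $20!\equiv21$;
- mod 229: $8!\equiv16$, $24!\equiv34$ and $40!\equiv90$.

In each case the value is either a nonresidue or the fourth power $16$. The remaining case, $(p,\nu)=(229,32)$, violates (C3), because $2^{33}-1\equiv92$ is a nonresidue. ∎

**Proof of Proposition 1**

*Step 1: the tangent is rational.* Let $a,b$ be the correlations of $f$. The $\hat z\hat z$ correlation of $g$ vanishes, so
$$a\sin^22\phi\pm2b\sin2\phi\cos2\phi=0 .$$
Since $a\ne0$, we get $b\ne0$, $\cos2\phi\neq0$ and
$$|\tan2\phi|=2|b|/a\in\mathbb Q. \tag{8}$$
We also have $g\ne\pm f$. Otherwise the plane rotation by $2\phi$ would commute with the non-scalar symmetric $\hat x\hat z$-block of $T$, forcing $\sin2\phi=0$.

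Applying $Z^{\otimes n}$ to both states changes the sign of $\phi$ and does not affect the conclusion. So we may assume that $\tan2\phi=s/t$ with $s,t$ coprime positive integers. Put
$$\tau=\tan\phi,\qquad D=s^2+t^2,\qquad \beta=t-is.$$
Then $\tau^{-1}-\tau=2t/s$ and $e^{4i\phi}=\bar\beta/\beta$.

*Step 2: $s$ is 1 or 2.* This step is modelled on Minkowski's lemma on matrices congruent to the identity. Suppose that $\ell$ is an odd prime dividing $s$, or that $\ell=2$ and $4\mid s$.

Replacing $\phi$ by $\phi+\pi/2$ replaces $\tau$ by $-1/\tau$, and $g$ by another sign vector of degree at least 3. So we may assume $v_\ell(\tau)\ge0$. Then $v_\ell(\tau)=v_\ell(s/2t)\ge1$. By (2),
$$\frac{f_wg_w}{\cos^n\phi}=f_w\Lambda_f\big((x-\tau y)^{n-w}(\tau x+y)^w\big)=1+\tau E_w+\tau^2E'_w ,$$
where $E_w$ is an integer congruent to $n$ mod 2, and $E'_w\in\mathbb Z[\tau]$.

Since $g\ne\pm f$, the left side takes opposite values at two indices. Adding these two equations gives $2+2\tau E+\tau^2E'=0$ with $E\in\mathbb Z$ and $E'\in\mathbb Z[\tau]$. This is impossible, because the first term has smaller valuation than the other two.

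*Step 3: $4\mid n$.* Neither $t^2+1$ nor $t^2+4$ is a square. Since $\cos^22\phi=t^2/D$, we have $e^{2i\phi}\notin\mathbb Q(i)$. The integers $r$ with $e^{ir\phi}\in\mathbb Q(i)$ form a group that contains 4 but not 2, so this group is $4\mathbb Z$.

By (4), $c_k(f)=0$ unless $4\mid n-2k$. Hence $n$ is even, say $n=2m$, and $R_{\pi/2}^{\otimes n}$ fixes $|f\rangle$. By (2) this means
$$f_{n-w}=(-1)^wf_w. \tag{9}$$
Taking $w=m$ shows that $m$ is even.

If $n=4$, then (9) and the degree assumption force $f=\pm(1,\epsilon,1,-\epsilon,1)$, as required. From now on we assume $n\ge8$ and seek a contradiction.

Equation (4) gives $\beta^jc_{m-2j}(g)=\bar\beta^jc_{m-2j}(f)$. If $D$ is odd, then $\beta$ and $\bar\beta$ are coprime. Since $c_k(f)=0$ when $m-k$ is odd, we obtain
$$\beta^{\lceil(m-k)/2\rceil}\mid c_k(f)\qquad(0\le k\le m,\ D\text{ odd}). \tag{10}$$

*Step 4: both degrees are at least 4.* Suppose that $f$ has degree 3. Then $f_wf_{w+2}$ alternates, so $f$ has period 4. By (9), $f=\pm(1,\epsilon,1,-\epsilon,\dots)$.

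Lemma 1 gives $a=\frac12$ and $|b|=2^{2-n}|\mathrm{Im}(1+i)^{n-2}|=2^{1-m}$. By (8), $s=1$ and $t=2^{m-3}$, so $D$ is odd and greater than 1. Moreover
$$\pm\Lambda_f(F)=\frac{F(1,1)+F(1,-1)}2+\epsilon\,\frac{F(1,i)-F(1,-i)}{2i},$$
which gives $c_2(f)=\pm2^m$. This contradicts (10).

The rotation $R_\phi^{\otimes n}$ also takes $Z^{\otimes n}|g\rangle$ to $Z^{\otimes n}|f\rangle$. So the same argument applies to $g$.

*Step 5: $s=2$.* Suppose $s=1$. Then $\tau^2+2t\tau-1=0$, so $v_2(\tau)=0$. We have $1+\tau^2=2(1-t\tau)$ and $(\tau\pm1)^2=2(1-t\tau\pm\tau)$. These give
$$v_2(\sin\phi)=v_2(\cos\phi)\le-\tfrac12,\qquad v_2(1\pm\tau^{-1})\ge\tfrac12 .$$
Consider the linear forms
$$x_\pm=x\cos\phi\pm y\sin\phi=\pm\sin\phi\,\big(y-x+(1\pm\tau^{-1})x\big).$$
The substitution in (2) sends $x$ to $x_-$ and $x_+$ to $x$. Therefore
$$\Lambda_g(x^{n-j}x_+^j)=\Lambda_f(x^jx_-^{n-j}),\qquad0\le j\le n.$$
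By Lemma 3 for $g$, these numbers attain their minimum valuation only for $j>n/2$. By Lemma 3 for $f$, they attain it only for $j<n/2$. This is a contradiction. So $s=2$, $t$ is odd, and $D=t^2+4$ is odd.

*Step 6: $D<256$.* Write $c_k=c_k(f)$. Put $q_w=(-i)^wf_w$ and $\delta_l=\Delta^lq(0)$. Then $q_w^2=(-1)^w$ and $(-1)^l\delta_l=\Lambda_f(x^{n-l}(x+iy)^l)$. Writing $2x=(x+iy)+(x-iy)$ gives
$$(-1)^l2^{n-l}\delta_l=\sum_{k=0}^{n-l}\binom{n-l}kc_k. \tag{11}$$
Together with (10), this shows that
$$\beta^{\lceil(l-m)/2\rceil}\mid\delta_l\qquad(m\le l\le n). \tag{12}$$

Let $k$ be the least index with $c_k\ne0$. By (11), $\delta_l=0$ for $l>n-k$, and $2^k\mid c_k$.

We bound $k$ by the prime argument that von zur Gathen and Roche [12] used for polynomials with two values. There is a prime $\ell$ with $3n/4<\ell<n$. For $n\ge36$ this follows from Nagura's theorem [13] that the interval $(x,6x/5)$ contains a prime whenever $x\ge25$. For $n=8,12,\dots,32$, take $\ell=7,11,13,17,19,23,29$.

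Now $\delta_\ell\equiv q_\ell-q_0\pmod\ell$, and $q_\ell-q_0$ has norm 2. So $\delta_\ell\ne0$, and hence $k\le n-\ell<n/4$. It follows that $\binom nk\ge4^k$, using $\binom nk\ge(n/k)^k$ when $k>0$.

The nonzero Gaussian integer $c_k$ is divisible by $2^k\beta^{(m-k)/2}$. By (3),
$$4^n\ge2\binom nk|c_k|^2>16^kD^{(m-k)/2}.$$
Since $4^n/16^k=256^{(m-k)/2}$, we get $D<256$. Therefore
$$D\in\{5,13,29,53,85,125,173,229\},$$
and $D$ has a prime factor $p$ in the list of Lemma 4.

*Step 7: reduction modulo $p$.* Choose a Gaussian prime $\mathfrak p$ above $p$ that divides $\beta$. Then $\mathbb Z[i]/\mathfrak p=\mathbb F_p$. Let $P\ge1$ be the largest power of $p$ not exceeding $n$, and put $\nu=\lfloor n/P\rfloor$. Then $1\le\nu<p$ and $m<(\nu+1)P/2$.

Put $\tilde q_j=q_{jP}$ for $0\le j\le\nu$, so that $\tilde q_j^{\,2}=(-1)^j$. There is an integer polynomial $G$ of degree less than $P$ with $(1+\Delta)^P-1=\Delta^P+pG(\Delta)$. Thus
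$$\Delta^j\tilde q(0)=\big(\Delta^P+pG(\Delta)\big)^jq(0). \tag{13}$$
If $\nu/2<j\le\nu$, then $jP>m$, so (12) gives $\Delta^j\tilde q(0)\equiv\delta_{jP}\equiv0\pmod{\mathfrak p}$. By Newton's interpolation formula, $\tilde q$ agrees mod $\mathfrak p$ with a polynomial of degree at most $\nu/2$.

Lemma 4 now gives $p=5$, $\nu=4$ and $\tilde q_4\equiv\tilde q_0$. The last two numbers are $\pm1$, so they are equal. Since $n\ge8$, we have $P\ge5$. Also $m<5P/2$.

Take $j=4$ in (13). By (12), $\delta_{4P}$ is divisible by $\mathfrak p^2$, because $4P-m>3P/2$. The next term, $4p\,\Delta^{3P}G(\Delta)q(0)$, is divisible by $\mathfrak p^2$, because $3P>m$. The remaining terms contain $p^2$. Hence $\mathfrak p^2$ divides
$$\Delta^4\tilde q(0)=2\tilde q_0+6\tilde q_2-4(\tilde q_1+\tilde q_3).$$
This number has real part $\pm4$ or $\pm8$, and imaginary part $0$ or $\pm8$. Its norm is therefore $16$, $64$, $80$ or $128$, none of which is divisible by 25. This contradiction completes the proof. ∎

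**Proof of Theorem 1**

The listed operators do produce hypergraph states. Conversely, suppose that $W|f\rangle\sim|H\rangle$ for a hypergraph state $|H\rangle$. As in [3, 14], we use reduced density matrices to constrain the local bases.

Let $O_j$ be the rotation of $U_j$, and put $y_j=O_j^{-1}\hat y$ and $z_j=O_j^{-1}\hat z$. The amplitudes of $|H\rangle$ have equal modulus, so
$$z_j\cdot Tz_k=\langle H|Z_jZ_k|H\rangle=0\qquad(j\ne k). \tag{14}$$

Both states are real, so $W^{-1}\overline W$ fixes $|f\rangle$ up to phase. Write $S_u$ for the reflection in the plane $u^\perp$. The rotation of $\overline{U_j}$ is $S_{\hat y}O_jS_{\hat y}$, so the rotation of $U_j^{-1}\overline{U_j}$ is $S_{y_j}S_{\hat y}$. By Lemma 2 these rotations coincide. Hence there is one vector $y'$ with $y_j=\pm y'$ for all $j$.

The matrix $T$ commutes with $S_{y'}S_{\hat y}$ and with $S_{\hat y}$. So $y'$ is an eigenvector of $T$.

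*Case $b=0$.* Here $T=\mathrm{diag}(a,1-a,0)$. By (14), the projections of the $z_j$ to the $\hat x\hat y$-plane are pairwise orthogonal for a positive definite form. At most two of them are nonzero. Since $n\ge3$, some $z_j$ equals $\pm\hat z$, and so $y'\perp\hat z$.

Then $S_{y'}S_{\hat y}$ fixes $\hat z$, so $W^{-1}\overline W\sim\mathrm{diag}(1,\mu)^{\otimes n}$ for some $\mu$. This operator multiplies $f_w$ by $\mu^w$, which forces $\mu=1$. Hence $y'=\pm\hat y$.

All $z_j$ now lie in the $\hat x\hat z$-plane, so by (14) at most one of them differs from $\pm\hat z$. Up to a local Pauli factor on the left, $W$ is therefore $R_\phi$ acting on a single qubit. The amplitude of $|0\cdots0\rangle$ then gives $|f_0\cos\phi-f_1\sin\phi|=1$. So $\sin2\phi=0$, and $W$ is a local Pauli operator.

*Case $b\ne0$.* By Lemma 1, either $y'=\pm\hat y$ or $y'$ lies in the $\hat x\hat z$-plane. Suppose the latter holds. Then $S_{y'}S_{\hat y}$ is the half-turn about the other eigenvector $u$ in that plane. Write $u\cdot\sigma=ZR_\phi$. Since $b\neq0$, $u$ is not along a coordinate axis, so $\sin2\phi\ne0$.

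We then have $R_\phi^{\otimes n}|f\rangle=\pm Z^{\otimes n}|f\rangle$, so $|f\rangle$ is exceptional by Proposition 1. For these states $a=|b|=\frac12$, so the eigenvalue of $y'$ is $(1\pm\sqrt5)/4$. But this eigenvalue equals $\langle H|Y_1Y_2|H\rangle$, which is rational. Hence $y'=\pm\hat y$.

The $z_j$ therefore lie in the $\hat x\hat z$-plane, on which the form $T$ is nondegenerate. By (14), any two of them lie on the line $T$-orthogonal to a third. So they all span the same line, and that line is null for $T$. There are exactly two null lines in the plane, one of which is the $\hat z$-axis.

If the line is the $\hat z$-axis, then $W$ is a local Pauli operator. Otherwise $W$ is a local Pauli operator times $R_\phi^{\otimes n}$, with $\sin2\phi\ne0$. The state $R_\phi^{\otimes n}|f\rangle$ is real and symmetric, with amplitudes of equal modulus, so it equals $|g\rangle$ for a sign vector $g$. By Lemma 1, $g$ has degree at least 3. By Proposition 1, $|f\rangle$ is exceptional.

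In that case the same reasoning applies to the non-Pauli operator $V^{\otimes4}$, which must correspond to the same null line. So the rotation of each $U_jV^{-1}$ preserves the $\hat y$- and $\hat z$-axes. Thus $W$ is a local Pauli operator times $V^{\otimes4}$. ∎

**Proof of Theorem 2**

By Lemma 2 and Theorem 1, a stabilizing operator is a phase times $U^{\otimes n}$, where $U$ is one of $I,X,Y,Z$ or, for an exceptional state, one of these times $V$. Since $V^{\otimes4}$ fixes the exceptional state, it suffices to examine the Pauli matrices.

The operators $Z^{\otimes n}$, $X^{\otimes n}$ and $Y^{\otimes n}$ act on $h$ by negation, reversal and negated reversal, respectively. Negation fixes no $h$. The other two give conditions (i) and (ii), which are mutually exclusive.

In case (i) the eigenvalue of $X^{\otimes n}$ is $\pm1$. In case (ii), $n$ is even, and $Y^{\otimes n}$ fixes the sum of the basis vectors of weight $n/2$, so its eigenvalue is $1$. The exceptional states satisfy (ii). ∎

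**Proof of Theorem 3**

The first assertion follows from Theorem 1, because $V^{\otimes4}$ fixes the exceptional state.

Suppose two symmetric hypergraph states are LU equivalent. If one has degree at least 3, then Lemma 2 and Theorem 1 show that they are related, up to phase, by $U^{\otimes n}$ with $U\in\{I,X,Y,Z\}$. The four states of degree at most 2 form two pairs under $Z^{\otimes n}$. One pair consists of product states and the other of entangled states, so the same conclusion holds for them.

The LU classes are therefore the orbits on $\{\pm1\}^n$ of the group of order 4 generated by negation and reversal. The identity fixes $2^n$ vectors, and negation fixes none. Reversal and negated reversal together have $2^{\lfloor n/2\rfloor+1}$ fixed vectors. Burnside's lemma gives the stated count. ∎

**Proof of Proposition 2**

By polar decomposition, each $A_j$ is a scalar times $U_je^{M_j}$, with $U_j$ unitary and $M_j$ traceless Hermitian. Let $M=\sum_jM_j$, where $M_j$ acts on qubit $j$.

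The function $\Phi(r)=\log\langle f|e^{2rM}|f\rangle$ is convex. Both $|f\rangle$ and the normalization of $e^M|f\rangle$ have maximally mixed marginals, the latter because it is LU equivalent to $|H\rangle$. Hence $\Phi'(0)=\Phi'(1)=0$, and $\Phi$ is constant on $[0,1]$.

Thus $0=\Phi''(0)=4\|M|f\rangle\|^2$, so $e^{irM}$ stabilizes $|f\rangle$ for every real $r$. The stabilizer is finite by Theorem 2, so $M=0$ and every $M_j=0$. Theorem 1 now applies. ∎
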